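\documentclass{amsart}

\usepackage{mathtools}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage{mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\mim}{Im}
\DeclareMathOperator{\sinc}{sinc}

\begin{document}
\title[Point evaluation and Markov's theorem]{Point evaluation in Paley--Wiener spaces and Markov's theorem on zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathscr{C}_p$ be the least constant $C$ for which $|f(0)|^p\leq C\|f\|_p^p$ on the Paley--Wiener space $PW^p$. We give a short proof of the upper bound in the range $2\leq p\leq 4$ from which Brevig, Chirre, Ortega-Cerd\`a, and Seip deduced that $\mathscr{C}_p<p/2$ for $p>2$. The same proof gives the sharper bound of Instanes. We work with trigonometric polynomials of degree $N$, where a classical argument of A.~Markov traps the zeros of the extremal polynomial between those of $\cos N\theta$ and those of the Dirichlet kernel. No numerical computation or case analysis is needed. As a by-product, the $n$th positive zero of the extremal function in $PW^p$ is shown to lie in $[n-1/2,n]$ for all $n\geq1$ and $2\leq p<\infty$.
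\end{abstract}

\maketitle

\section{Introduction}
How large can an entire function of exponential type at most $\pi$ be at the origin, given its $L^p$ norm on the real line? Write $PW^p$ for the space of such functions that belong to $L^p(\mathbb{R})$. The question asks for the constant $\mathscr{C}_p$ defined by
\begin{equation}\label{eq:extremal}
\frac{1}{\mathscr{C}_p}:=\inf\left\{\|f\|_p^p\,:\,f\in PW^p\text{ and }f(0)=1\right\}.
\end{equation}
It is classical that $\mathscr{C}_2=1$, with extremal function $\sinc\pi x$, where $\sinc x:=(\sin x)/x$. Our purpose is to give a short and self-contained proof of the main result of Brevig, Chirre, Ortega-Cerd\`a, and Seip \cite[Theorem~1.1]{BCOS}.

\begin{theorem}\label{thm:main}
For every $p$ in $[2,4]$, we have
\[\mathscr{C}_p\leq\frac{p}{2}\left(1-2(p-2)\int_1^\infty(\sinc\pi x)^2\,\frac{4x+p-2}{(2x+p-2)^2}\,dx\right).\]
\end{theorem}

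The map $f(z)\mapsto f^2(z/2)$ shows that $\mathscr{C}_{2p}\leq2\mathscr{C}_p$, so Theorem~\ref{thm:main} implies that $\mathscr{C}_p<p/2$ for all $p>2$. Our argument leads directly to the following stronger estimate, which is due to Instanes \cite[Corollary~1.4]{Instanes24}.

\begin{theorem}\label{thm:instanes}
For every $p$ in $[2,4]$, we have
\[\mathscr{C}_p\leq2\sum_{n=0}^\infty\int_n^{n+2/p}\frac{\sin^2\frac{p}{2}\pi(x-n)}{\pi^2x^2}\,dx.\]
\end{theorem}

The proof in \cite{BCOS} begins by applying the Cauchy--Schwarz inequality to an integral formula for the $(p/2)$th power of the solution $\varphi_p$ of \eqref{eq:extremal}. We keep this idea. The kernel in the formula depends on the positive zeros $t_1<t_2<\cdots$ of $\varphi_p$, and this is the source of the difficulty. In \cite{BCOS}, the estimates $t_1\geq2/\pi$ and $t_{n+1}-t_n\geq2/3$ are obtained by an iteration that uses numerical integration and computed eigenvalues of the time--frequency concentration operator. A combinatorial argument then handles every sequence with this separation. Instanes starts from the same two estimates and solves the resulting optimization problem.

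It is pointed out in \cite[Section~6]{BCOS} that the combinatorics would disappear if one knew that $n-2/p\leq t_n\leq n$. We will see that a bound of this kind is easy to prove for trigonometric polynomials. Let $\mathscr{T}_N$ denote the space of trigonometric polynomials of degree at most $N$.

\begin{theorem}\label{thm:zeros}
Fix $2\leq p<\infty$ and $N\geq1$. Among all $T$ in $\mathscr{T}_N$ with $T(0)=1$, the integral $\int_{-\pi}^\pi|T(\theta)|^p\,d\theta$ is minimized by a function of the form
\begin{equation}\label{eq:psi}
\psi_N(\theta)=\prod_{n=1}^N\frac{\cos\theta-\cos\theta_n}{1-\cos\theta_n},\qquad0<\theta_1<\cdots<\theta_N<\pi,
\end{equation}
whose zeros satisfy
\[\frac{(n-1/2)\pi}{N}\leq\theta_n\leq\frac{n\pi}{N+1/2}.\]
\end{theorem}

The reason is that $\psi_N$ is a multiple of the monic polynomial in $\cos\theta$ of least $L^p$ norm for the weight $\sin^\lambda(\theta/2)$ with $\lambda=2$. The corresponding polynomials for $\lambda=0$ and $\lambda=p$ are explicit, and the zeros increase with $\lambda$.

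Each of these ingredients has a history. The link between point evaluation and weighted minimal polynomials appears in work of Arestov and Deikalova \cite{AD13}, and the two explicit polynomials are classical. The monotonicity of the zeros is a theorem of Markov \cite{Markov} when $p=2$. It was carried over to $L^p$ by Kro\'o and Peherstorfer \cite{KP87}, who used it to compare minimal polynomials with Chebyshev polynomials; see also \cite{CCR}. Our contribution is to notice that these facts remove both the numerical and the combinatorial part of the proof of Theorem~\ref{thm:main}. We prove all of them below in the form that we need.

Although the proofs of Theorems~\ref{thm:main} and~\ref{thm:instanes} never use $\varphi_p$, a passage to the limit also confirms the bound anticipated in \cite[Section~6]{BCOS}.

\begin{corollary}\label{cor:zeros}
If $2\leq p<\infty$, then $n-1/2\leq t_n\leq n$ for every $n\geq1$.
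\end{corollary}

Two recent papers are closely related to ours. Brevig, G\'omez-Serrano, Ortega-Cerd\`a, and Seip \cite[Corollary~4.1]{BGOS} derive from a contractivity theorem on the polydisc the inequality $\|P\|_\infty^p\leq(dp/2+1)\|P\|_p^p$ for polynomials of degree $d$ on the unit circle and $p\geq2$, as conjectured in \cite{Instanes25}. Letting $d\to\infty$ in this inequality gives $\mathscr{C}_p\leq p/2$, but not the saving in Theorem~\ref{thm:main}. Bondarenko, Ortega-Cerd\`a, and Seip \cite{BOS} obtain an asymptotic expansion of $t_n$ as $n\to\infty$, beginning with $n-1/2+1/p$. They exploit the fact that a certain Jacobian is diagonal, which is also what drives Markov's argument. They announce further results on $\varphi_p$ in a forthcoming paper, which we have not seen.

\subsection*{Outline of the paper}
Section~\ref{sec:prologue} contains the integral formula, and Section~\ref{sec:markov} proves Theorem~\ref{thm:zeros}. These two sections are independent of each other. They are combined in Section~\ref{sec:bound} to give Theorems~\ref{thm:instanes} and~\ref{thm:main}. Section~\ref{sec:epilogue} proves Corollary~\ref{cor:zeros} and indicates what is left open.

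\section{Prologue: Positive powers of trigonometric polynomials}\label{sec:prologue}
The following periodic version of \cite[Theorem~2.4]{BCOS} is due to Instanes \cite[Section~3]{Instanes25}. From now on, we set $\theta_0:=0$ and $\theta_{N+1}:=\pi$.

\begin{lemma}\label{lem:formula}
If $\psi_N$ is any function of the form \eqref{eq:psi} and $q>0$, then
\[1=\sum_{n=0}^N\int_{\theta_n}^{\theta_{n+1}}|\psi_N(\theta)|^q\,\frac{\sin\big((qN+1/2)\theta-q\pi n\big)}{\sin(\theta/2)}\,\frac{d\theta}{\pi}.\]
\end{lemma}

\begin{proof}
Using principal branches, we define
\[F(z):=\prod_{n=1}^N\frac{(1-ze^{i\theta_n})^q\,(1-ze^{-i\theta_n})^q}{(2-2\cos\theta_n)^q}.\]
This function is continuous on the closed unit disc, and it is analytic in the open disc and near $z=1$. Moreover, $F(1)=1$ and $F(\overline{z})=\overline{F(z)}$.

Recall that $1-e^{it}=2\sin(t/2)\,e^{i(t-\pi)/2}$ for $0<t<2\pi$. Hence the principal arguments of the two numbers $1-e^{i(\theta\pm\theta_n)}$ add up to $\theta$ if $0<\theta<\theta_n$, and to $\theta-\pi$ if $\theta_n<\theta<\pi$. The product of their moduli is $2|\cos\theta-\cos\theta_n|$. It follows that
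\begin{equation}\label{eq:boundary}
F(e^{i\theta})=|\psi_N(\theta)|^q\,e^{iq(N\theta-\pi n)},\qquad\theta_n<\theta<\theta_{n+1}.
\end{equation}
Cauchy's theorem for $(F(z)-1)/(z-1)$ on the unit circle reads
\[\int_{-\pi}^\pi\frac{(F(e^{i\theta})-1)\,e^{i\theta/2}}{2\sin(\theta/2)}\,d\theta=0.\]
The imaginary part of the integrand is even, and so
\[\int_0^\pi\frac{\mim\big(F(e^{i\theta})e^{i\theta/2}\big)}{\sin(\theta/2)}\,d\theta=\pi.\]
It remains to insert \eqref{eq:boundary}.
\end{proof}

\section{Markov's theorem and the zeros of extremal polynomials}\label{sec:markov}
Fix $2\leq p<\infty$ and $N\geq1$, and let $\mathscr{P}$ be the space of real polynomials in $\cos\theta$ of degree less than $N$. For $\lambda>-1$, we equip $(0,\pi)$ with the measure
\[d\mu_\lambda(\theta):=\sin^\lambda(\theta/2)\,d\theta.\]
By strict convexity, the affine space $\cos^N\theta+\mathscr{P}$ has a unique element $Q=Q_\lambda$ of least norm in $L^p(\mu_\lambda)$. It is the only element for which the first variation vanishes, that is,
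\begin{equation}\label{eq:ortho}
\int_0^\pi|Q|^{p-2}Q\,S\,d\mu_\lambda=0\qquad\text{for every }S\text{ in }\mathscr{P}.
\end{equation}
If $Q_\lambda$ changed sign at fewer than $N$ points $\tau$ of $(0,\pi)$, then the product $S$ of the corresponding factors $\cos\theta-\cos\tau$ would violate \eqref{eq:ortho}. Therefore
\[Q_\lambda(\theta)=\prod_{n=1}^N\big(\cos\theta-\cos\theta_n(\lambda)\big),\qquad0<\theta_1(\lambda)<\cdots<\theta_N(\lambda)<\pi.\]
The next lemma is the case of Markov's theorem \cite{Markov,KP87} that we need.

\begin{lemma}\label{lem:markov}
Each zero $\theta_n(\lambda)$ is an increasing function of $\lambda$.
\end{lemma}

\begin{proof}
We view \eqref{eq:ortho}, with $S=1,\cos\theta,\ldots,\cos^{N-1}\theta$, as $N$ equations for the $N$ free coefficients of $Q$. Since $p\geq2$, the equations are $C^1$ in these coefficients and $\lambda$. Their Jacobian with respect to the coefficients is $p-1$ times the Gram matrix of the same $N$ functions in $L^2(|Q|^{p-2}d\mu_\lambda)$, so it is invertible. By the implicit function theorem, $Q=Q_\lambda$ is a $C^1$ function of $\lambda$, and so are its simple zeros $\theta_n=\theta_n(\lambda)$.

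Let a dot denote differentiation in $\lambda$, and set $h(\theta):=\log\sin(\theta/2)$. Differentiating \eqref{eq:ortho} with $S$ fixed, we get
\begin{equation}\label{eq:diff}
(p-1)\int_0^\pi|Q|^{p-2}\dot{Q}\,S\,d\mu_\lambda=-\int_0^\pi|Q|^{p-2}Q\,S\,h\,d\mu_\lambda.
\end{equation}
In terms of the functions $S_m:=Q/(\cos\theta-\cos\theta_m)$, which belong to $\mathscr{P}$, we have
\[\dot{Q}=\sum_{m=1}^N\dot{\theta}_m\sin\theta_m\,S_m.\]
We now choose $S=S_n$ in \eqref{eq:diff} and use \eqref{eq:ortho} twice. If $m\neq n$, then $S_mS_n$ is $Q$ times an element of $\mathscr{P}$, so only the term $m=n$ survives on the left. On the right, we may subtract the constant $h(\theta_n)$ from $h$. The result is
\[(p-1)\,\dot{\theta}_n\sin\theta_n\int_0^\pi|Q|^{p-2}S_n^2\,d\mu_\lambda=\int_0^\pi|Q(\theta)|^p\,\frac{h(\theta)-h(\theta_n)}{\cos\theta_n-\cos\theta}\,d\mu_\lambda(\theta).\]
The right-hand side is positive because $h$ and $-\cos$ are both strictly increasing on $(0,\pi)$. Hence $\dot{\theta}_n>0$.
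\end{proof}

\begin{lemma}\label{lem:explicit}
Up to constant factors,
\[Q_0(\theta)=\cos N\theta\qquad\text{and}\qquad Q_p(\theta)=\frac{\sin(N+1/2)\theta}{\sin(\theta/2)}.\]
\end{lemma}

\begin{proof}
Both functions are polynomials of degree $N$ in $\cos\theta$, so it is enough to check \eqref{eq:ortho}. With $u(t):=|\sin t|^{p-2}\sin t$, the functions to be integrated against $d\theta$ are respectively
\[u(N\theta+\pi/2)\cdot S(\theta)\qquad\text{and}\qquad u\big((N+1/2)\theta\big)\cdot\sin(\theta/2)\,S(\theta).\]
They are even and $2\pi$-periodic, so we may integrate over $(-2\pi,2\pi)$ instead of $(0,\pi)$. Since $u$ has mean zero, the frequencies of the first factor are nonzero multiples of $N$ and of $N+1/2$, respectively. Those of the second factor are at most $N-1$ and $N-1/2$ in modulus. All frequencies lie in $\frac12\mathbb{Z}$, so both integrals vanish.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zeros}]
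Set $\psi_N:=Q_2/Q_2(0)$. Since $0<2\leq p$, Lemmas~\ref{lem:markov} and~\ref{lem:explicit} give
\[\frac{(n-1/2)\pi}{N}=\theta_n(0)\leq\theta_n(2)\leq\theta_n(p)=\frac{n\pi}{N+1/2}.\]
Suppose that $T$ is in $\mathscr{T}_N$ and $T(0)=1$. The even part of $T-\psi_N$ is a polynomial in $\cos\theta$ that is divisible by $1-\cos\theta=2\sin^2(\theta/2)$, with quotient in $\mathscr{P}+i\mathscr{P}$. By \eqref{eq:ortho} with $\lambda=2$, it integrates to zero against $|\psi_N|^{p-2}\psi_N$ over $(-\pi,\pi)$. So does the odd part, by symmetry. Hence
\[\int_{-\pi}^\pi|\psi_N|^p\,d\theta=\int_{-\pi}^\pi|\psi_N|^{p-2}\psi_N\,T\,d\theta,\]
and H\"older's inequality shows that $\int_{-\pi}^\pi|\psi_N|^p\,d\theta\leq\int_{-\pi}^\pi|T|^p\,d\theta$.
\end{proof}

\section{The bound for \texorpdfstring{$\mathscr{C}_p$}{Cp} in the range \texorpdfstring{$2\leq p\leq4$}{2 <= p <= 4}}\label{sec:bound}
We rescale the extremal polynomial of Theorem~\ref{thm:zeros} by setting
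\[L:=N+\frac1p,\qquad\Psi_N(x):=\psi_N\left(\frac{\pi x}{L}\right),\qquad x_n:=\frac{L\theta_n}{\pi}.\]
Since $N<L\leq N+1/2$, that theorem gives
\begin{equation}\label{eq:xn}
n-\frac12\leq x_n\leq n\quad\text{for }0\leq n\leq N,\qquad\text{while}\qquad x_{N+1}=L<N+1.
\end{equation}

To return to $PW^p$, we need only the easy half of a limit theorem of Levin and Lubinsky \cite{LL15}. It follows by periodization from two textbook facts: functions in $PW^p$ are bounded on $\mathbb{R}$ (see \cite[Section~6.7]{Boas}), and the Fourier transform $\widehat{g}(\xi):=\int g(x)e^{-ix\xi}\,dx$ of a function $g$ in $PW^2$ vanishes outside $[-\pi,\pi]$ (the Paley--Wiener theorem).

\begin{lemma}\label{lem:limit}
If $2\leq p<\infty$, then
\[\limsup_{N\to\infty}\int_{-L}^L|\Psi_N(x)|^p\,dx\leq\frac{1}{\mathscr{C}_p}.\]
\end{lemma}

\begin{proof}
Take $f$ in $PW^p$ with $f(0)=1$, and let $0<\varepsilon<1$. The function
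\[g(z):=f\big((1-\varepsilon)z\big)\sinc^2(\pi\varepsilon z/2)\]
has exponential type at most $\pi$ and is $O(x^{-2})$ on the real line. Its periodization
\[G_N(x):=\sum_{k\in\mathbb{Z}}g(x+2kL)\]
is continuous and has Fourier coefficients $\widehat{g}(\pi j/L)/(2L)$, which vanish for $|j|>N$. Thus $G_N(x)=T(\pi x/L)$ for some $T$ in $\mathscr{T}_N$, and the extremality of $\psi_N$ gives
\[|G_N(0)|^p\int_{-L}^L|\Psi_N(x)|^p\,dx\leq\int_{-L}^L|G_N(x)|^p\,dx.\]
We have $G_N-g=O(L^{-2})$ uniformly on $[-L,L]$. Hence $G_N(0)\to1$, and the right-hand side tends to $\|g\|_p^p\leq\|f\|_p^p/(1-\varepsilon)$. We let $\varepsilon\to0^+$ and take the infimum over $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:instanes}]
Set $q:=p/2$, so that $1\leq q\leq2$ and $qN+1/2=qL$. After the substitution $\theta=\pi x/L$, Lemma~\ref{lem:formula} becomes
\begin{equation}\label{eq:scaled}
1=\sum_{n=0}^N\int_{x_n}^{x_{n+1}}|\Psi_N(x)|^q\,\frac{\sin q\pi(x-n)}{L\sin(\pi x/(2L))}\,dx.
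\end{equation}
Let $s$ be the nonnegative $1$-periodic function that equals $\sin q\pi x$ on $[0,1/q]$ and vanishes on $(1/q,1)$. If $x_n<x<x_{n+1}$, then $-1/2<x-n<1$ by \eqref{eq:xn}. Since $q\leq2$, this means that
\[-\pi<q\pi(x-n)<2\pi.\]
Consequently, $\sin q\pi(x-n)$ can be positive only if $0<x-n<1/q$, in which case it equals $s(x)$. The numerators in \eqref{eq:scaled} are therefore bounded above by $s(x)$. By the Cauchy--Schwarz inequality and the evenness of $\Psi_N$,
\[1\leq\frac12\int_{-L}^L|\Psi_N(x)|^p\,dx\int_0^L\frac{s^2(x)}{L^2\sin^2(\pi x/(2L))}\,dx.\]
Now let $N\to\infty$. We apply Lemma~\ref{lem:limit} to the first integral. In the second, dominated convergence applies because $L\sin(\pi x/(2L))\geq x$ on $(0,L)$. We arrive at
\[\mathscr{C}_p\leq2\int_0^\infty\frac{s^2(x)}{\pi^2x^2}\,dx,\]
which is the asserted bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
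We keep $q=p/2$ and substitute $x=n+y/q$ in the $n$th integral of Theorem~\ref{thm:instanes}. Since $qn\geq n+q-1$ for $n\geq1$, we get
\begin{align*}
\mathscr{C}_p&\leq p\sum_{n=0}^\infty\int_0^1\frac{\sin^2\pi y}{\pi^2(qn+y)^2}\,dy\\
&\leq p\left(\int_0^1(\sinc\pi x)^2\,dx+\int_1^\infty(\sinc\pi x)^2\,\frac{x^2}{(x+q-1)^2}\,dx\right).
\end{align*}
This is the bound of Theorem~\ref{thm:main}, because
\[\int_0^\infty(\sinc\pi x)^2\,dx=\frac12\qquad\text{and}\qquad1-\frac{x^2}{(x+q-1)^2}=\frac{(p-2)(4x+p-2)}{(2x+p-2)^2}.\qedhere\]
\end{proof}

\section{Epilogue: The zeros of the extremal function}\label{sec:epilogue}
The restriction $p\leq4$ was used only to determine the sign of the kernel in \eqref{eq:scaled}. In particular, \eqref{eq:xn} and Lemma~\ref{lem:limit} are available for all $p\geq2$.

\begin{proof}[Proof of Corollary~\ref{cor:zeros}]
Comparing $\psi_N$ with its normalized translates, we see from its extremality that $|\psi_N|\leq1$ on $\mathbb{R}$. The maximum principle, applied to $e^{\pm iN\theta}\psi_N(\theta)$ as polynomials in $e^{\pm i\theta}$, then yields $|\Psi_N(x+iy)|\leq e^{\pi|y|}$. By Montel's theorem, a subsequence of $(\Psi_N)$ converges locally uniformly to an entire function $\varphi$ of exponential type at most $\pi$ with $\varphi(0)=1$. Fatou's lemma and Lemma~\ref{lem:limit} give $\|\varphi\|_p^p\leq1/\mathscr{C}_p$. Thus $\varphi$ is the solution $\varphi_p$ of \eqref{eq:extremal}, which is unique by strict convexity.

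The zeros of $\Psi_N$ in the disc $|z|<L$ are the simple zeros $\pm x_1,\ldots,\pm x_N$. By \eqref{eq:xn} and Hurwitz's theorem, $\varphi_p$ has exactly one zero in each of the disjoint intervals $\pm[n-1/2,n]$, $n\geq1$, and no other zeros.
\end{proof}

It is conjectured in \cite[Section~9]{BCOS} that $n-1/2+1/p\leq t_n\leq n$ when $2\leq p<\infty$. Corollary~\ref{cor:zeros} settles the upper bound, but falls short of the lower bound by $1/p$. Our argument also leaves open the monotonicity conjecture of \cite{BCOS}, according to which $\mathscr{C}_p/p$ decreases strictly with $p$.

\end{document}
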